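\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\wg}{\widehat{\mathfrak{g}}}
\newcommand{\wh}{\widehat{\mathfrak{h}}}
\newcommand{\wn}{\widehat{\mathfrak{n}}}
\newcommand{\wR}{\widehat{R}}
\newcommand{\wW}{\widehat{\mathcal{W}}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\tal}{\widetilde{\alpha}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\rdel}{\overline{\Delta}}
\newcommand{\rM}{\overline{M}}
\newcommand{\rD}{\overline{D}}
\newcommand{\rP}{\overline{\mathcal{P}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

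\title[The restricted Jantzen sum formula]{The Jantzen sum formula at the
critical level by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{restricted Verma modules, critical level, Jantzen filtration,
Shapovalov determinant}

\begin{abstract}
We give a short proof of K\"ubel's Jantzen sum formula for restricted Verma
modules over an affine Kac--Moody algebra at the critical level. We read off
the degree of the restricted Shapovalov determinant from two leading terms
and then find its factors by induction on the weight. The theorem of Arakawa
and Fiebig on subgeneric modules, on which the original proof rests, is not
used and comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\wg$ be the untwisted affine Kac--Moody algebra of a simple complex Lie
algebra $\g$ with root system $R$. If a weight $\lam$ has critical level,
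the Verma module $\Delta(\lam)$ receives non-zero maps from all
$\Delta(\lam-n\delta)$ with $n>0$. Dividing by their images gives the
\emph{restricted Verma module} $\rdel(\lam)$. These modules are expected to
behave like the baby Verma modules of a modular Lie algebra or a small
quantum group (cf.\ \cite{AF1}). In agreement with this, K\"ubel \cite{Ku}
showed that their Jantzen filtration satisfies the analogue
\[
\sum_{i>0}\ch\rdel(\lam)^i=\sum_{\al\in R(\lam)^+}\ \sum_{i>0}
\bigl(\ch\rdel(\al\downarrow^{2i-1}\lam)
-\ch\rdel(\al\downarrow^{2i}\lam)\bigr)
\]
of the sum formula in \cite{AJS}, chapter 6. The notation is recalled in
Section \ref{sec:pre}.

K\"ubel reduces the formula to subgeneric weights, following \cite{Ja}. For
these he quotes the theorem of Arakawa and Fiebig \cite{AF1} that
$\rdel(\lam)$ has exactly the two composition factors $L(\lam)$ and
$L(\al\downarrow\lam)$. This is the deep part of the argument, and its proof
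uses the quantum Drinfeld--Sokolov reduction. He then compares two
deformations of the ordinary Shapovalov determinant to show that
$\rdel(\lam)^2=0$.

We replace both steps by a count of degrees. First we compute the degree of
the restricted Shapovalov determinant, which comes down to the Jacobian of
the basic invariants of $\g$. Next we use the easy fact that
$L(\al\downarrow\lam)$ occurs \emph{at least once} in a subgeneric
$\rdel(\lam)$. By induction on the weight, it bounds the multiplicity of
each expected linear factor from below. The bounds add up to the degree, so
they are equalities and there are no other factors.

We quote three results on affine algebras, all of which also underlie
\cite{Ku}: the Kac--Kazhdan criterion (Theorem \ref{KK}), the
Feigin--Frenkel theorem (Theorem \ref{FF}), and the action of the center on
Verma modules, which gives the character of $\rdel(\lam)$ (Theorem
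\ref{FG}). We assume neither the generic nor the subgeneric structure of
$\rdel(\lam)$. Both follow from the sum formula, as does the linkage
principle of \cite{AF2}.

Several of the tools are classical. Finding a determinant from its leading
term and from known submodules is the method of Shapovalov \cite{Sh},
Jantzen \cite{Ja}, and Kac and Kazhdan \cite{KK}. Trading imaginary root
vectors for Segal--Sugawara operators goes back to the work of Hayashi
\cite{Ha} and of Goodman and Wallach \cite{GW} on generic characters.
Gorelik \cite{Go} compares lower bounds with a sum formula, by induction on
the weight, for generic critical Verma modules. Our contribution is the
direct computation of the degree in Proposition \ref{degree} and the
induction in Theorem \ref{det}.

\section{Preliminaries}\label{sec:pre}

\subsection{Affine Kac--Moody algebras}

Let $\h\subset\g$ be a Cartan subalgebra with basis $h_1,\dots,h_\ell$, and
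let $R^+\subset R$ be a set of positive roots with half sum $\orho$. We
write
\[
\wg=(\g\otimes\C[u,u^{-1}])\oplus\C c\oplus\C d=\wn_-\oplus\wh\oplus\wn_+,
\qquad \wh=\h\oplus\C c\oplus\C d,
\]
where $c$ is central and $d$ acts as $u\,\partial/\partial u$. We put
$a(k)=a\otimes u^k$ for $a\in\g$, and we extend elements of $\h^*$ to $\wh$
by zero on $c$ and $d$. Let $\wR^+$ be the set of positive affine roots,
$\delta$ the smallest positive imaginary root, $(\cdot|\cdot)$ the invariant
form on $\wh^*$, and $\le$ the usual order. Fix $\rho\in\wh^*$ with value
$1$ on all simple affine coroots.

\subsection{Affine roots and critical weights}

For $\al\in R$ put $\tal=\al$ if $\al\in R^+$, and $\tal=\al+\delta$
otherwise. Then $\widetilde{-\al}=\delta-\tal$, and the set of positive real
roots is
\begin{equation}\label{real}
\wR^+_{\mathrm{re}}=\{\tal+k\delta\mid\al\in R,\ k\ge0\}.
\end{equation}

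A weight $\lam\in\wh^*$ is \emph{critical} if
$\langle\lam+\rho,c\rangle=0$. Since
$(\al+k\delta)^\vee\in\al^\vee+\C c$, the dot-action of a reflection on a
critical weight is
\[
s_{\al+k\delta}\cdot\lam
=\lam-\langle\lam+\rho,\al^\vee\rangle(\al+k\delta).
\]
Put $R(\lam)=\{\al\in R\mid\langle\lam+\rho,\al^\vee\rangle\in\Z\}$ and
$R(\lam)^+=R(\lam)\cap R^+$. Let $\wW(\lam)$ be the group generated by the
$s_{\al+k\delta}$ with $\al\in R(\lam)$ and $k\in\Z$. None of these changes
when we add an affine root to $\lam$.

For $\al\in R(\lam)^+$, let $\al\downarrow\lam$ be $s_\al\cdot\lam$ if this
weight is $\le\lam$, and $s_{-\al+\delta}\cdot\lam$ otherwise. We write
$\al\downarrow^i\lam$ for the iterates. If $\gamma\in\{\pm\al\}$ is chosen
so that $n=\langle\lam+\rho,\gamma^\vee\rangle\ge0$, then
\begin{equation}\label{down}
\al\downarrow^{2i-1}\lam=\lam-n\widetilde\gamma-(i-1)n\delta,\qquad
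\al\downarrow^{2i}\lam=\lam-in\delta\qquad(i>0).
\end{equation}

\section{Verma modules}

Let $\Delta(\lam)$ be the Verma module of highest weight $\lam$ and
$L(\lam)$ its simple quotient.

\begin{thm}[\cite{KK}, Theorem 2]\label{KK}
The multiplicity $[\Delta(\lam):L(\mu)]$ is non-zero if and only if $\mu$
can be reached from $\lam$ by finitely many steps $\nu\mapsto\nu-k\beta$,
where $k\ge1$, $\beta\in\wR^+$ and $2(\nu+\rho|\beta)=k(\beta|\beta)$.
\end{thm}

\subsection{Deformed Verma modules}

Let $S=S(\h)$, with its usual degree. We regard its elements as polynomial
functions on $\wh^*$. Let $M$ be the Verma module over $\wg\otimes S$ whose
generator $v$ satisfies
\[
hv=(h-\langle\rho,h\rangle)\cdot v\quad(h\in\h),\qquad
cv=-\langle\rho,c\rangle v,\qquad dv=0,
\]
where the dot is multiplication by $S$. For $\eta\ge0$ put
$M_{-\eta}=S\cdot U(\wn_-)_{-\eta}v$. If $\lam$ is critical, the base
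changes
\[
s\mapsto s(\lam+\rho)\in\C
\qquad\text{and}\qquad
s\mapsto s(\lam+\rho+t\orho)\in\C[t]
\]
turn $M$ into $\Delta(\lam)$ and into the deformed Verma module
$\Delta_{\C[t]}(\lam+t\orho)$, once a constant is added to the action of
$d$. Let $\sigma$ be the Chevalley anti-involution. The \emph{Shapovalov
form} is the symmetric $S$-bilinear form on $M$ with $(v,v)=1$ and
$(am,m')=(m,\sigma(a)m')$ for $a\in\wg$. Distinct weight spaces are
orthogonal.

Choose $0\neq f_\beta\in\wg_{-\beta}$ for each
$\beta\in\wR^+_{\mathrm{re}}$, and order these vectors. Let $X$ be the set
of ordered monomials in the $f_\beta$, and $Y$ the set of monomials in the
$h_j(-m)$ with $m\ge1$. The vectors $xyv$ with $x\in X$, $y\in Y$ form the
PBW basis of $M$ over $S$. We write $|w|$ for the number of factors of a
monomial $w$, and filter $M$ by
\[
F_pM=\operatorname{span}_\C\{s\cdot xyv\mid 2\deg s+|xy|\le p\}.
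\]
By the PBW theorem, $\operatorname{gr}M$ is the polynomial ring over $S$ in
the variables $f_\beta$ and $h_j(-m)$.

\subsection{Characters}

Put $q=e^{-\delta}$. The generating series of $X$ and of $Y$ are
\[
\chi=\prod_{\beta\in\wR^+_{\mathrm{re}}}(1-e^{-\beta})^{-1}
=\sum_{\eta}\rP(\eta)e^{-\eta},\qquad
\zeta=\prod_{m\ge1}(1-q^m)^{-\ell},
\]
so $\ch\Delta(\lam)=e^\lam\chi\zeta$. If each monomial is counted as often
as it contains a given variable of weight $-\beta$, the series is multiplied
by $e^{-\beta}/(1-e^{-\beta})$.

\section{Restricted Verma modules}

\subsection{The center at the critical level}

Let $P_1,\dots,P_\ell$ be homogeneous free generators of $S(\g)^\g$, of
degrees $d_1,\dots,d_\ell$. Let $\overline P_i\in S$ be obtained from $P_i$
by setting all root vectors equal to zero. By Chevalley's theorem the
$\overline P_i$ are free generators of the Weyl group invariants, so
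\begin{equation}\label{chev}
\det\bigl(\partial\overline P_i/\partial h_j\bigr)\neq0,
\qquad \sum_i(d_i-1)=|R^+|.
\end{equation}

\begin{thm}[\cite{FF}; see \cite{Fr}]\label{FF}
The center of the universal affine vertex algebra of $\g$ at the critical
level is generated, as a differential algebra, by vectors
$p^{(1)},\dots,p^{(\ell)}$, where $p^{(i)}$ has conformal weight $d_i$ and
its PBW symbol is the image of $P_i$ under $a\mapsto a(-1)$.
\end{thm}

For $m\ge1$ let $z_{i,m}$ be the Fourier coefficient of weight $-m\delta$ of
the field of $p^{(i)}$. These operators act on $M$ and on its base changes.
They commute with $S$, with $[\wg,\wg]$, and with each other. For $y\in Y$
let $z_y$ be obtained from $y$ by replacing every factor $h_i(-m)$ with
$z_{i,m}$.

\begin{lemma}\label{symbol}
The operator $z_{i,m}$ maps $F_pM$ to $F_{p+2d_i-1}M$. It acts on
$\operatorname{gr}M$ as multiplication by
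$\sum_j(\partial\overline P_i/\partial h_j)\,h_j(-m)$.
\end{lemma}

\begin{proof}
As $z_{i,m}$ commutes with $S$ and $\wn_-$, it suffices to consider
$z_{i,m}v$. The operator is a sum of products of at most $d_i$ elements
$a(k)$. Up to the order of the factors, its part with exactly $d_i$ factors
is the component of weight $-m\delta$ of $P_i$ after the substitution
$a\mapsto\sum_ka(k)$. Hence the PBW expansion $z_{i,m}v=\sum_ws_w\cdot wv$
satisfies $\deg s_w+|w|\le d_i$, and the terms with $|w|\ge2$ lie in
$F_{2d_i-2}M$.

Since $w$ has weight $-m\delta$, the only other possibility is $w=h_j(-m)$.
To find the component of degree $d_i-1$ of this $s_w$ we may ignore
commutators and the constants $\langle\rho,h\rangle$, because both lower
$\deg s_w+|w|$. What remains are the products with one factor $h_j(-m)$ and
$d_i-1$ factors in $\h$. They contribute
$\partial\overline P_i/\partial h_j$.
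\end{proof}

\subsection{Restricted Verma modules}

Let $\lam$ be critical, and let $\Delta^-(\lam)\subset\Delta(\lam)$ be the
sum of the images of all homomorphisms
$\Delta(\lam-n\delta)\to\Delta(\lam)$ with $n>0$. Then
$\rdel(\lam)=\Delta(\lam)/\Delta^-(\lam)$. The quotient
$\rdel_{\C[t]}(\lam+t\orho)$ of $\Delta_{\C[t]}(\lam+t\orho)$ is defined in
the same way, using homomorphisms over $\C[t]$. The basic facts about
$\rdel(\lam)$ are due to Feigin, Frenkel and Gaitsgory.

\begin{thm}[\cite{FG}, \cite{Fr}; see also \cite{AF1}, sections 4 and 5]
\label{FG}
For critical $\lam$, the module $\Delta(\lam)$ is free over the polynomial
ring $\C[z_{i,m}]$, and every homomorphism
$\Delta(\lam-n\delta)\to\Delta(\lam)$ is given by an element of this ring.
In particular,
\[
\Delta^-(\lam)=\sum_{i,m}z_{i,m}\Delta(\lam)
\qquad\text{and}\qquad
\ch\rdel(\lam)=e^\lam\chi .
\]
\end{thm}

Put $\rM=M/\sum_{i,m}z_{i,m}M$. The submodule we divide by is a sum of
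weight spaces below the top, so by contravariance it lies in the radical.
Thus the Shapovalov form descends to $\rM$.

\begin{lemma}\label{free}
\begin{enumerate}
\item The $S$-module $\rM_{-\eta}$ is free of rank $\rP(\eta)$.
\item For critical $\lam$, the two base changes above turn $\rM$ into
$\rdel(\lam)$ and $\rdel_{\C[t]}(\lam+t\orho)$.
\item If $B\subset M$ is a set of weight vectors lifting a basis of $\rM$,
then the vectors $z_yb$ with $y\in Y$, $b\in B$ form a basis of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{FG}, $\rM$ specializes to $\rdel(\lam)$, and the fibre of
$\rM_{-\eta}$ at every maximal ideal of $S$ has dimension $\rP(\eta)$. So
$\rM_{-\eta}$ is projective, hence free by the Quillen--Suslin theorem. The
image of any homomorphism from $\Delta_{\C[t]}(\lam-n\delta+t\orho)$ to
$\Delta_{\C[t]}(\lam+t\orho)$ vanishes in $\rM\otimes_S\C[t]$ at every value
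of $t$, and is therefore zero in this free module. As the $z_{i,m}$ are
among these homomorphisms, (2) follows. Finally, the $z_yb$ span $M_{-\eta}$
by induction on the height of $\eta$. Their generating series is
$\zeta\chi$, so their number is the rank of $M_{-\eta}$.
\end{proof}

The next lemma is all that we need to know about composition factors.

\begin{lemma}\label{factor}
Let $\lam$ be critical with $R(\lam)=\{\pm\al\}$, where $\al\in R$ and
$n=\langle\lam+\rho,\al^\vee\rangle>0$. Then $L(\lam-n\tal)$ is a
subquotient of the maximal submodule of $\rdel(\lam)$.
\end{lemma}

\begin{proof}
By Theorem \ref{KK}, $L(\lam-n\tal)$ occurs in $\Delta(\lam)$. It remains to
see that it does not occur in $\Delta^-(\lam)$, and for this it is enough
that it occurs in no $\Delta(\lam-m\delta)$ with $m>0$. A chain as in
Theorem \ref{KK} starting at $\lam-m\delta$ can only use positive roots in
$\Z\delta$ or in $\pm\al+\Z\delta$. These are non-negative combinations of
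the linearly independent roots $\tal$ and $\delta-\tal$. So if the chain
ends at $\mu$, the coefficient of $\delta-\tal$ in $\lam-\mu$ is at least
$m$. Hence $\mu\neq\lam-n\tal$.
\end{proof}

\section{The restricted Jantzen sum formula}

The \emph{Jantzen filtration} is defined as in \cite{Ku}: $\rdel(\lam)^i$ is
the image, under $t\mapsto0$, of the submodule
\[
\{m\in\rdel_{\C[t]}(\lam+t\orho)\mid(m,m')\in t^i\C[t]\text{ for all }m'\}.
\]

\begin{thm}[\cite{Ku}]\label{main}
For every critical weight $\lam$, the Jantzen filtration
$\rdel(\lam)=\rdel(\lam)^0\supset\rdel(\lam)^1\supset\cdots$ has the
following properties.
\begin{enumerate}
\item The maximal submodule of $\rdel(\lam)$ is $\rdel(\lam)^1$.
\item $\displaystyle\sum_{i>0}\ch\rdel(\lam)^i
=\sum_{\al\in R(\lam)^+}\ \sum_{i>0}
\bigl(\ch\rdel(\al\downarrow^{2i-1}\lam)
-\ch\rdel(\al\downarrow^{2i}\lam)\bigr)$.
\end{enumerate}
\end{thm}

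\subsection{The degree of the Shapovalov determinant}

Fix $B$ as in Lemma \ref{free}. Let $\rD_\eta\in S$ be the determinant of
the Shapovalov form on $\rM_{-\eta}$ in this basis. We write $\doteq$ for
equality up to a non-zero complex factor.

\begin{prop}\label{degree}
All $\rD_\eta$ are non-zero, and
\[
\sum_{\eta\ge0}(\deg\rD_\eta)\,e^{-\eta}
=\chi\cdot\Bigl(\sum_{\beta\in\wR^+_{\mathrm{re}}}
\frac{e^{-\beta}}{1-e^{-\beta}}-|R|\sum_{m\ge1}\frac{q^m}{1-q^m}\Bigr).
\]
\end{prop}

\begin{proof}
The set $X_\eta$ of monomials in $X$ of weight $-\eta$ has $\rP(\eta)$
elements. Let $G_\eta$ be the Gram determinant of the vectors $xv$ with
$x\in X_\eta$. Let $I_\eta$ be the determinant of the matrix expressing
their images in $\rM_{-\eta}$ in the basis $B$. Then
\begin{equation}\label{gram}
G_\eta=I_\eta^2\,\rD_\eta .
\end{equation}

\emph{The degree of $G_\eta$.} This is Shapovalov's leading term argument.
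We evaluate $(xv,x'v)=(v,\sigma(x)x'v)$ by commuting the factors of
$\sigma(x)$ to the right. Count each root vector with $1$, each element of
$\h$ with $2$, and $c$ and the scalars with $0$. Every commutator lowers the
total count, except for $[\sigma(f_\beta),f_\beta]$. For
$\beta=\al+k\delta$, this one is a non-zero multiple of $\al^\vee$ modulo
$\C c$. Hence $2\deg(xv,x'v)\le|x|+|x'|$, and equality requires that all
factors be paired off in this way, so that $x=x'$. For $x=x'$ the component
of degree $|x|$ is a non-zero multiple of a product of coroots. Thus the
diagonal term dominates in $G_\eta$. We get $G_\eta\ne0$ and
$\deg G_\eta=\sum_{x\in X_\eta}|x|$, that is,
\begin{equation}\label{degG}
\sum_\eta(\deg G_\eta)\,e^{-\eta}
=\chi\sum_{\beta\in\wR^+_{\mathrm{re}}}\frac{e^{-\beta}}{1-e^{-\beta}}.
\end{equation}
By \eqref{gram}, $I_\eta$ and $\rD_\eta$ are non-zero as well.

\emph{The degree of $I_\eta$.} Consider the vectors $z_yxv$, where $xy$ has
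weight $-\eta$. Let $K_\eta$ be the determinant of the matrix expressing
them in a basis of $M_{-\eta}$. Up to $\doteq$ it does not depend on the
basis, and we use two different ones.

First take the PBW basis. Let $\omega(y)$ be the sum of the numbers $d_i-1$
over all factors $h_i(-m)$ of $y$. By Lemma \ref{symbol}, $z_yxv$ lies in
$F_{|xy|+2\omega(y)}M$, and its symbol is obtained from $xy$ by the
substitution
\[
h_i(-m)\longmapsto\sum_j\frac{\partial\overline P_i}{\partial h_j}\,h_j(-m).
\]
By \eqref{chev} this is an invertible linear change of variables over the
quotient field of $S$, so the symbols are linearly independent. In other
words, the coefficient of $x'y'v$ in $z_yxv$ has degree at most
$\omega(y)+\frac12(|xy|-|x'y'|)$, and the homogeneous components of these
degrees form a non-singular matrix. Therefore
$\deg K_\eta=\sum_{xy}\omega(y)$, and \eqref{chev} gives
\begin{equation}\label{degK}
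\sum_\eta(\deg K_\eta)\,e^{-\eta}
=\chi\,\zeta\,|R^+|\sum_{m\ge1}\frac{q^m}{1-q^m}.
\end{equation}

Now take the basis $z_yb$ of Lemma \ref{free}, and let $-k(y)\delta$ be the
weight of $y$. If $xv$ has the image $\sum_bs_b\cdot b$ in $\rM$, then
$z_yxv$ equals $\sum_bs_b\cdot z_yb$ plus a combination of vectors
$z_{y'}b'$ with $k(y')>k(y)$. So the matrix is block triangular, and
$K_\eta\doteq\prod_yI_{\eta-k(y)\delta}$, where $y$ runs over the monomials
with $k(y)\delta\le\eta$. The left side of \eqref{degK} is therefore
$\zeta\sum_\eta(\deg I_\eta)e^{-\eta}$, whence
\begin{equation}\label{degI}
\sum_\eta(\deg I_\eta)\,e^{-\eta}=\chi\,|R^+|\sum_{m\ge1}\frac{q^m}{1-q^m}.
\end{equation}
The claim follows from \eqref{gram}, \eqref{degG} and \eqref{degI}.
\end{proof}

\subsection{The restricted Jantzen filtration}

We recall Jantzen's lemma together with its proof.

\begin{lemma}[\cite{Ja}, Lemma 5.1]\label{jantzen}
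For critical $\lam$, the submodule $\rdel(\lam)^1$ is the maximal submodule
of $\rdel(\lam)$, and
\[
\sum_{i>0}\dim\rdel(\lam)^i_{\lam-\eta}=\ord_t\rD_\eta(\lam+\rho+t\orho).
\]
\end{lemma}

\begin{proof}
By the elementary divisor theorem, $\rM_{-\eta}\otimes_S\C[t]$ has two bases
$(a_r)$ and $(a'_r)$ with $(a_r,a'_{r'})=0$ for $r\ne r'$. Put
$g_r=(a_r,a'_r)$. The product of the $g_r$ is the determinant up to
$\doteq$, and the images of the $a_r$ with $t^i\mid g_r$ form a basis of
$\rdel(\lam)^i_{\lam-\eta}$. This gives the formula. It also shows that
$\rdel(\lam)^1$ is the radical of the contravariant form on $\rdel(\lam)$,
which is the maximal submodule.
\end{proof}

For $\al\in R$ and $n\ge1$ define integers $N_{\al,n}(\eta)$ by
\begin{equation}\label{defN}
\sum_\eta N_{\al,n}(\eta)\,e^{-\eta}=\chi\cdot\frac{e^{-n\tal}-q^n}{1-q^n}.
\end{equation}
They vanish unless $\eta\ge n\tal$. From $\widetilde{-\al}=\delta-\tal$ we
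get
\begin{equation}\label{rec}
N_{\al,n}(\eta)+N_{-\al,n}(\eta-n\tal)=\rP(\eta-n\tal).
\end{equation}
By \eqref{real}, the sum of $e^{-n\tal}/(1-q^n)$ over $\al\in R$ is the sum
of $e^{-n\beta}$ over $\beta\in\wR^+_{\mathrm{re}}$. So Proposition
\ref{degree} says that
\begin{equation}\label{total}
\deg\rD_\eta=\sum_{\al\in R}\sum_{n\ge1}N_{\al,n}(\eta).
\end{equation}

\begin{thm}\label{det}
For all $\eta\ge0$ we have
\[
\rD_\eta\doteq\prod_{\al\in R}\prod_{n\ge1}(\al^\vee-n)^{N_{\al,n}(\eta)}.
\]
\end{thm}

\begin{proof}
We use induction on the height of $\eta$. Fix $\al$ and $n$, and write
$\rD_\eta=(\al^\vee-n)^kD'$ with $D'$ prime to $\al^\vee-n$. We claim that
$k\ge N_{\al,n}(\eta)$. The polynomials $\al^\vee-n$ are pairwise
non-proportional, so by \eqref{total} this claim, for all $\al$ and $n$,
forces equality everywhere and leaves no room for another factor.

We may assume that $\eta'=\eta-n\tal\ge0$. A complex affine space is not a
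countable union of proper Zariski closed subsets, so there is a critical
$\lam$ with
\[
\langle\lam+\rho,\al^\vee\rangle=n,\qquad R(\lam)=\{\pm\al\},\qquad
D'(\lam+\rho)\ne0 .
\]
Then $\mu=\lam-n\tal$ satisfies $\langle\mu+\rho,\al^\vee\rangle=-n$ and
$R(\mu)=\{\pm\al\}$. Since $\langle\orho,\al^\vee\rangle\neq0$, we have
\[
\ord_t\rD_\eta(\lam+\rho+t\orho)=k,\qquad
\ord_t\rD_{\eta'}(\mu+\rho+t\orho)=N_{-\al,n}(\eta'),
\]
the second equation by the induction hypothesis. Note that
$\lam-\eta=\mu-\eta'$. Lemmas \ref{factor} and \ref{jantzen} and equation
\eqref{rec} now give
\begin{align*}
k&\ge\dim\rdel(\lam)^1_{\lam-\eta}\ge\dim L(\mu)_{\mu-\eta'}
=\rP(\eta')-\dim\rdel(\mu)^1_{\mu-\eta'}\\
&\ge\rP(\eta')-N_{-\al,n}(\eta')=N_{\al,n}(\eta).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is contained in Lemma \ref{jantzen}. For $\gamma\in R$ put
$n_\gamma=\langle\lam+\rho,\gamma^\vee\rangle$. At $\lam+\rho+t\orho$ the
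factor $\gamma^\vee-n$ takes the value
$n_\gamma-n+t\langle\orho,\gamma^\vee\rangle$. This has order $1$ if
$n=n_\gamma$ and order $0$ otherwise. By Lemma \ref{jantzen}, Theorem
\ref{det} and \eqref{defN},
\begin{equation}\label{closed}
\sum_{i>0}\ch\rdel(\lam)^i
=\sum_{\substack{\gamma\in R\\ n_\gamma\in\Z_{>0}}}
e^\lam\chi\cdot
\frac{e^{-n_\gamma\widetilde\gamma}-q^{n_\gamma}}{1-q^{n_\gamma}}.
\end{equation}
Each $\al\in R(\lam)^+$ with $n_\al\neq0$ corresponds to exactly one
$\gamma=\pm\al$ in this sum. Expand the geometric series, and use
\eqref{down} and $\ch\rdel(\nu)=e^\nu\chi$. The term of $\gamma$ becomes
\[
\sum_{i>0}\bigl(\ch\rdel(\al\downarrow^{2i-1}\lam)
-\ch\rdel(\al\downarrow^{2i}\lam)\bigr).
\]
If $n_\al=0$, then $\al\downarrow\lam=\lam$ and every bracket in this
expression is zero. This proves (2).
\end{proof}

Parts (1) and (2) of the following corollary contain the results that are
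the starting point of \cite{Ku}. Part (3) is the linkage principle, and its
deduction from the sum formula is the one given in \cite{Ku}.

\begin{cor}[\cite{AF1}, \cite{AF2}, \cite{Ku}]
Let $\lam$ be critical.
\begin{enumerate}
\item If $\langle\lam+\rho,\al^\vee\rangle\notin\Z\setminus\{0\}$ for all
$\al\in R$, then $\rdel(\lam)$ is simple.
\item If $R(\lam)^+=\{\al\}$ and $\al\downarrow\lam\ne\lam$, then
$\rdel(\lam)^1\cong L(\al\downarrow\lam)$ and $\rdel(\lam)^2=0$.
\item If $[\rdel(\lam):L(\mu)]\ne0$, then $\mu\le\lam$ and
$\mu\in\wW(\lam)\cdot\lam$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $J(\lam)=\sum_{i>0}\ch\rdel(\lam)^i$. In case (1), \eqref{closed}
gives $J(\lam)=0$. In case (2) put $\mu=\al\downarrow\lam$. Theorem
\ref{main} gives $J(\lam)+J(\mu)=\ch\rdel(\mu)$. Together with Lemma
\ref{factor} we obtain, coefficient by coefficient,
\[
\ch L(\mu)\le\ch\rdel(\lam)^1\le J(\lam)=\ch\rdel(\mu)-J(\mu)\le\ch L(\mu).
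\]
Equality holds throughout, which proves (2). In case (3), clearly
$\mu\le\lam$. If $\mu\neq\lam$, then $L(\mu)$ occurs in $\rdel(\lam)^1$,
hence in $\rdel(\nu)$ for some $\nu=\al\downarrow^i\lam<\lam$. Since
$\wW(\nu)\cdot\nu=\wW(\lam)\cdot\lam$, induction on the height of $\lam-\mu$
finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS} H.~H. Andersen, J.~C. Jantzen and W. Soergel,
\emph{Representations of quantum groups at a $p$-th root of unity and of
semisimple groups in characteristic $p$: independence of $p$},
Ast\'erisque \textbf{220} (1994).

\bibitem{AF1} T. Arakawa and P. Fiebig, \emph{On the restricted Verma
modules at the critical level}, Trans. Amer. Math. Soc. \textbf{364} (2012),
4683--4712.

\bibitem{AF2} T. Arakawa and P. Fiebig, \emph{The linkage principle for
restricted critical level representations of affine Kac--Moody algebras},
Compos. Math. \textbf{148} (2012), 1787--1810.

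\bibitem{FF} B. Feigin and E. Frenkel, \emph{Affine Kac--Moody algebras at
the critical level and Gelfand--Dikii algebras}, Internat. J. Modern Phys. A
\textbf{7}, Suppl. 1A (1992), 197--215.

\bibitem{Fr} E. Frenkel, \emph{Langlands correspondence for loop groups},
Cambridge Stud. Adv. Math. \textbf{103}, Cambridge Univ. Press, 2007.

\bibitem{FG} E. Frenkel and D. Gaitsgory, \emph{Local geometric Langlands
correspondence and affine Kac--Moody algebras}, in: Algebraic geometry and
number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 69--260.

\bibitem{GW} R. Goodman and N.~R. Wallach, \emph{Higher-order Sugawara
operators for affine Lie algebras}, Trans. Amer. Math. Soc. \textbf{315}
(1989), 1--55.

\bibitem{Go} M. Gorelik, \emph{On a generic Verma module at the critical
level over affine Lie superalgebras}, arXiv:math/0504253.

\bibitem{Ha} T. Hayashi, \emph{Sugawara operators and Kac--Kazhdan
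conjecture}, Invent. Math. \textbf{94} (1988), 13--52.

\bibitem{Ja} J.~C. Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht},
Lecture Notes in Math. \textbf{750}, Springer, 1979.

\bibitem{KK} V.~G. Kac and D.~A. Kazhdan, \emph{Structure of representations
with highest weight of infinite-dimensional Lie algebras}, Adv. Math.
\textbf{34} (1979), 97--108.

\bibitem{Ku} J. K\"ubel, \emph{A Jantzen sum formula for restricted Verma
modules over affine Kac--Moody algebras at the critical level}, Pacific J.
Math. \textbf{269} (2014), no.~2; arXiv:1212.0150.

\bibitem{Sh} N.~N. Shapovalov, \emph{On a bilinear form on the universal
enveloping algebra of a complex semisimple Lie algebra}, Funct. Anal. Appl.
\textbf{6} (1972), 307--312.

\end{thebibliography}

\end{document}
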